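\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{On the Exponent in Polynomial Degree-Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourneuf, Buci\'c, Cook and Davies, and independently Gir\~ao and Hunter, showed that graphs with no $K_{s,s}$ subgraph and no induced subdivision of a fixed graph $H$ have average degree bounded by a polynomial in $s$. For a general graph $H$ on $h$ vertices, the best known bound on the degree of this polynomial was quadratic in $h$. We prove that degree $h-1$ always suffices.

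A refined form of our bound is sharp up to a small additive constant in the exponent. For $H=K_h$ with $h\ge6$, the least possible degree is $h-4$ or $h-3$. For almost every $H$ it lies between $\tau-6$ and $\tau-2$, where $\tau$ is the vertex cover number of $H$. Our main new tool is a counting argument which embeds any fixed graph as an induced subgraph of a nearly complete graph with no $K_{s,s}$.
\end{abstract}

\section{Introduction}

A graph is \emph{$F$-subgraph-free} if none of its subgraphs, induced or not, is isomorphic to $F$. A \emph{subdivision} of a graph $H$ is formed by turning the edges of $H$ into internally disjoint paths of length at least one, so $H$ counts as a subdivision of itself. Let $D(H,s)$ be the supremum of the average degrees of $K_{s,s}$-subgraph-free graphs with no induced subdivision of $H$.

K\"uhn and Osthus \cite{KO} showed in 2004 that $D(H,s)$ is finite. Their bound was triply exponential in $s$, and Du, Gir\~ao, Hunter, McCarty and Scott \cite{DGHMS} reduced it to a single exponential. Bonamy, Bousquet, Pilipczuk, Rz\k{a}\.zewski, Thomass\'e and Walczak \cite{BBPRTW} conjectured that a polynomial in $s$ is enough. This was confirmed by Bourneuf, Buci\'c, Cook and Davies \cite{BBCD} and, independently, by Gir\~ao and Hunter \cite{GH}.

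The next question is how the degree of the polynomial depends on $H$. Write $h=|H|$. No explicit degree is given in \cite{BBCD}, while \cite{GH} gives $D(H,s)\le s^{500h^2}$ for large $s$. When $H$ is \emph{bipartite}, Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST1} proved that $D(H,s)\le s^{O(h)}$, which is tight up to the constant factor in the exponent. For other graphs their theorem has to be applied to a bipartite subdivision of $H$. If $H$ is complete, or is a typical graph, then every such subdivision has $\Omega(h^2)$ vertices. Thus, to our knowledge, the best general exponent has remained quadratic in $h$.

Our main result gives the exponent $h-1$ for every $H$, and a smaller one when $H$ has large minimum degree. We write $\delta(H)$ for the minimum degree, $\alpha(H)$ for the independence number, and $\tau(H)=|H|-\alpha(H)$ for the vertex cover number of $H$.

\begin{theorem}\label{thm:main}
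Let $H$ be a graph on $h\ge2$ vertices, and let
\[
\mu=\mu(H)=h-\max\bigl\{1,\ \min\{\delta(H),\,\alpha(H)+2\}\bigr\}.
\]
There is a constant $C_H$ such that, for every $s\ge2$, every $K_{s,s}$-subgraph-free graph with no induced subdivision of $H$ has average degree at most
\[
C_H\,\frac{s^{\mu}}{(\log s)^{\mu-1}}.
\]
In particular, $D(H,s)=O_H(s^{h-1})$ for every $H$, and $D(H,s)=O_H(s^{\tau(H)-2})$ whenever $\delta(H)\ge\alpha(H)+2$.
\end{theorem}

To discuss sharpness, let
\[
\kappa(H)=\inf\{\gamma\ge0 : D(H,s)=O(s^\gamma)\text{ as }s\to\infty\}.
\]
For complete graphs, Theorem \ref{thm:main} gives the degree of the best polynomial with an error of at most one.

\begin{theorem}\label{thm:clique}
For every $h\ge6$ we have $h-5<\kappa(K_h)\le h-3$. Hence the least degree of a polynomial $p$ with $D(K_h,s)\le p(s)$ for all $s$ is either $h-4$ or $h-3$.
\end{theorem}

The exponent is also correct up to an additive constant for almost all graphs, and up to a constant factor for all graphs.

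\begin{theorem}\label{thm:general}
\leavevmode
\begin{enumerate}[(a)]
\item The proportion of graphs $H$ on $\{1,\dots,h\}$ with $\tau(H)-7<\kappa(H)\le\tau(H)-2$ tends to $1$ as $h\to\infty$.
\item Every graph $H$ on $h\ge2$ vertices satisfies $h/4-2\sqrt h-2\le\kappa(H)\le h-1$.
\end{enumerate}
\end{theorem}

There is good reason to think that the uniform exponent $h-1$ cannot be lowered at all. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices in which all eigenvalues but the largest have absolute value at most $\lambda$.

\begin{proposition}\label{prop:pseudo}
Let $h\ge3$. Suppose that for infinitely many $n$ there is a $K_h$-subgraph-free $(n,d,\lambda)$-graph with $d=\Theta(n^{1-1/(2h-3)})$ and $\lambda=O(\sqrt d)$. Then the edgeless graph $H$ on $h$ vertices has $\kappa(H)=h-1$.
\end{proposition}

Such graphs were constructed by Alon \cite{Alon} for $h=3$, and very recently by Han, Ihringer and Van Maldeghem \cite{HIV} for $h=4$. They are widely believed to exist for every $h$ (see \cite{Morris}), but for $h\ge5$ the conclusion of Proposition \ref{prop:pseudo} is conditional.

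The proof of Theorem \ref{thm:main} starts from a dichotomy of Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST2}, which lets us pass to a subgraph of constant density while losing only a constant factor. We then look for one of two subdivisions of $H$. If some linear-sized set of vertices is nearly complete, we find $H$ itself inside it. If not, a theorem of Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS} supplies many large sets with no edges between them, and we use these to embed a bipartite subdivision of $H$. This subdivision may have order $h^2$ vertices, but only a vertex cover of $H$ contributes to the exponent. The first case is handled by our main new tool.

\begin{theorem}\label{thm:embedding}
Let $H$ be a graph on $h\ge2$ vertices and let $r=h-1-\max\{\delta(H),1\}$. Let $s\ge2$, and let $G$ be a $K_{s,s}$-subgraph-free graph with
\[
|G|\ge 32h^2s\left(\frac{16s}{\log s}\right)^{r}.
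\]
If the complement of $G$ has maximum degree at most $|G|/(4h^2)$, then $G$ contains $H$ as an induced subgraph.
\end{theorem}

Here $H$ need not be bipartite. The closest earlier result that we know is \cite[Theorem 2.1]{HMST1}. It embeds a bipartite $H$ under a much weaker density assumption, but needs $\Omega_H(s^{8h+20})$ vertices.

\medskip
\noindent\textbf{Remark.} We do not determine $\kappa(H)$ exactly in general, and for sparse $H$ our upper and lower bounds can differ by a constant factor. We also make no attempt to control $C_H$. The opposite regime, in which $s$ is fixed and $h$ grows, was recently settled almost completely by Hunter, Milojevi\'c, Morawski and Sudakov \cite{HMMS}. Neither their results nor ours imply the other.

\medskip
\noindent\textbf{Organisation.} Section \ref{sec:complete} contains the proof of Theorem \ref{thm:embedding}. In Section \ref{sec:anticomplete} we use it to find large sets with no edges between them, and we show how to embed a bipartite graph across such sets. These steps are combined in Section \ref{sec:main} to prove Theorem \ref{thm:main}. Section \ref{sec:lower} gives the constructions for Theorems \ref{thm:clique} and \ref{thm:general} and for Proposition \ref{prop:pseudo}.

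\medskip
\noindent\textbf{Notation.} We use $|G|$, $e(G)$, $d(G)$ and $\overline G$ for the order, number of edges, average degree and complement of $G$. The neighbourhood of $v$ is $N(v)$, and $e_G(S)$ stands for $e(G[S])$. For disjoint sets $A$ and $B$, the number of edges between them is $e(A,B)$, and the sets are \emph{anticomplete} if this number is zero. We write $[h]=\{1,\dots,h\}$, and $\log$ is the binary logarithm. In Sections \ref{sec:complete}--\ref{sec:main}, $s\ge2$ is an integer and
\[
q=\frac{16s}{\log s}>1 .
\]

\section{Nearly complete graphs}\label{sec:complete}

In this section we prove Theorem \ref{thm:embedding}. Throughout it, $G$ is a $K_{s,s}$-subgraph-free graph.

The absence of $K_{s,s}$ tells us that requiring non-adjacency to one more vertex usually shrinks a set of candidates by a factor of at most $q$. For $W\subseteq V(G)$, let $\Bad(W)$ consist of the vertices $v\notin W$ such that
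\begin{itemize}
\item $|W|\ge s$ and $W\subseteq N(v)$, or
\item $|W|\ge qs$ and $|W\setminus N(v)|<|W|/q$.
\end{itemize}
The next lemma is a version of a claim from \cite[Section 2.1]{HMST1}. The usual K\H{o}v\'ari--S\'os--Tur\'an count gains a logarithmic factor over that claim.

\begin{lemma}\label{lem:bad}
For every $W\subseteq V(G)$ we have $|\Bad(W)|<2s$.
\end{lemma}

\begin{proof}
If $|W|<s$ then $\Bad(W)$ is empty. If $s\le|W|<qs$ then every vertex of $\Bad(W)$ is adjacent to all of $W$, so $|\Bad(W)|<s$.

Now let $|W|\ge qs$, and suppose that $L\subseteq\Bad(W)$ has size $2s$. There are fewer than $2s|W|/q=\frac18|W|\log s$ non-edges between $L$ and $W$. Hence at least half of the vertices of $W$ have at most $\frac14\log s$ non-neighbours in $L$. Let $S$ be a uniformly random $s$-element subset of $L$. If $w\in W$ has $j\le\frac14\log s\le s/2$ non-neighbours in $L$, then $w$ is adjacent to all of $S$ with probability
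\[
\prod_{i=0}^{j-1}\frac{s-i}{2s-i}\ge 3^{-j}\ge 4^{-\frac14\log s}=s^{-1/2}.
\]
So some $S$ has at least $|W|/(2\sqrt s)\ge 8s\sqrt s/\log s\ge s$ common neighbours in $W$. This gives a $K_{s,s}$, a contradiction.
\end{proof}

Given $W\subseteq V(G)$ and a sequence $u_1,\dots,u_t$ of vertices outside $W$, put
\[
W_0=W\qquad\text{and}\qquad W_\ell=W_{\ell-1}\setminus N(u_\ell)\quad(1\le\ell\le t).
\]
We call the sequence \emph{good for $W$} if $u_\ell\notin\Bad(W_{\ell-1})$ for every $\ell\in[t]$.

\begin{lemma}\label{lem:good}
Let $r\ge0$ be an integer, let $K\ge s$, and suppose that $|W|\ge Kq^r$. Let $u_1,\dots,u_t$ be good for $W$. If $t\le r$ then $|W_t|\ge K$, and if $t\le r+1$ then $W_t\neq\emptyset$.
\end{lemma}

\begin{proof}
We have $|W_\ell|\ge Kq^{r-\ell}$ for $0\le\ell\le\min\{t,r\}$. Indeed, if $1\le \ell\le\min\{t,r\}$ and this holds for $\ell-1$, then $|W_{\ell-1}|\ge qs$, and so $|W_\ell|\ge|W_{\ell-1}|/q$. This settles the case $t\le r$. If $t=r+1$, then $|W_r|\ge s$ and $u_t\notin\Bad(W_r)$, so $u_t$ has a non-neighbour in $W_r$.
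\end{proof}

To embed a vertex $i$ of $H$, we would like first to take the common neighbourhood of the images of its neighbours, which is large, and then to impose the non-adjacencies using Lemma \ref{lem:good}. The difficulty is that the resulting order of the earlier vertices depends on $i$. So a vertex may have to avoid a set $\Bad(W)$ which depends on vertices embedded after it. In \cite{HMST1} a similar difficulty is overcome by cleaning an auxiliary hypergraph, at the cost of a constant factor in the exponent.

We instead count the embeddings of all induced subgraphs of $H$ at once, and show that adding any one vertex multiplies their number by at least $4hs$. Confining any one vertex to a set of size $2s$ is then a rare event, whichever other vertices that set depends on. This style of induction was introduced by Rosenfeld \cite{Rosenfeld} for colouring problems.

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
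Let $V(H)=[h]$. Choose disjoint sets $V_1,\dots,V_h\subseteq V(G)$, each of size
\[
n=\lfloor |G|/h\rfloor\ge |G|/(2h)\ge16hsq^r .
\]
Every vertex outside $V_i$ has at most $|G|/(4h^2)\le n/(2h)$ non-neighbours in $V_i$.

For $T\subseteq[h]$, let $\cE_T$ be the set of maps $\phi\colon T\to V(G)$ such that $\phi(j)\in V_j$ for all $j\in T$ and $\phi$ is an isomorphism from $H[T]$ to $G[\phi(T)]$. In particular $|\cE_\emptyset|=1$. Say that $T$ is \emph{rich} if
\[
|\cE_T|\ge4hs\,|\cE_{T\setminus\{j\}}|\qquad\text{for every }j\in T .
\]

\begin{claim}\label{cl:extend}
Let $T$ be rich and let $i\in[h]\setminus T$. Then $|\cE_{T\cup\{i\}}|\ge\frac12|\cE_T|$. If moreover $|T|\le h-2$, then $|\cE_{T\cup\{i\}}|\ge4hs\,|\cE_T|$.
\end{claim}

\begin{proof}
Let $j_1,\dots,j_t$ be the elements of $T$ that are not adjacent to $i$ in $H$. We have $t\le h-1-\delta(H)\le r+1$. If $|T|\le h-2$, then $t\le\min\{h-1-\delta(H),h-2\}=r$.

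For $\phi\in\cE_T$, let $W(\phi)$ be the set of vertices of $V_i$ that are adjacent to $\phi(j)$ for every $j\in T$ with $ij\in E(H)$. Then
\[
|W(\phi)|\ge n-h\cdot\frac{n}{2h}\ge8hsq^r .
\]
Put $W_0(\phi)=W(\phi)$ and $W_\ell(\phi)=W_{\ell-1}(\phi)\setminus N(\phi(j_\ell))$ for $\ell\in[t]$. Each vertex of $W_t(\phi)$ extends $\phi$ to a member of $\cE_{T\cup\{i\}}$.

Fix $\ell\in[t]$. The set $W_{\ell-1}(\phi)$ is determined by the restriction of $\phi$ to $T\setminus\{j_\ell\}$, and this restriction belongs to $\cE_{T\setminus\{j_\ell\}}$. By Lemma \ref{lem:bad} and the richness of $T$, the number of $\phi\in\cE_T$ with $\phi(j_\ell)\in\Bad(W_{\ell-1}(\phi))$ is therefore at most
\[
2s\,|\cE_{T\setminus\{j_\ell\}}|\le\frac{|\cE_T|}{2h}.
\]
Summing over $\ell$, we see that the sequence $\phi(j_1),\dots,\phi(j_t)$ is good for $W(\phi)$ for at least half of the maps $\phi\in\cE_T$. By Lemma \ref{lem:good} with $K=8hs$, each such map has at least one extension, and it has at least $8hs$ extensions if $|T|\le h-2$. The claim follows.
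\end{proof}

We now show by induction on $|S|$ that every $S\subseteq[h]$ with $|S|\le h-1$ is rich. This is vacuous for $S=\emptyset$. Otherwise, for each $i\in S$ the set $T=S\setminus\{i\}$ is rich and has size at most $h-2$, so Claim \ref{cl:extend} gives $|\cE_S|\ge4hs\,|\cE_{S\setminus\{i\}}|$.

It follows that $[h-1]$ is rich and that $|\cE_{[h-1]}|\ge(4hs)^{h-1}>0$. Claim \ref{cl:extend} with $T=[h-1]$ and $i=h$ now gives $\cE_{[h]}\neq\emptyset$, as required.
\end{proof}

\section{Anticomplete sets}\label{sec:anticomplete}

Theorem \ref{thm:embedding} rules out large, nearly complete sets of vertices. In this section we deduce that every large set contains many pairwise anticomplete subsets of linear size, and we then show how to use them. We need two known results.

\begin{theorem}[R\"odl \cite{Rodl}]\label{thm:rodl}
For every graph $H$ and every $\eps>0$ there is $\sigma>0$ with the following property. Every graph $G$ with no induced copy of $H$ has a set $U$ of at least $\sigma|G|$ vertices such that $G[U]$ or $\overline G[U]$ has maximum degree at most $\eps|U|$.
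\end{theorem}

R\"odl's theorem is often stated with edge density in place of maximum degree. The form above follows by taking a set $U_0$ of density at most $\eps/4$ in $G$ or $\overline G$, and discarding the vertices with more than $\eps|U_0|/2$ neighbours in $U_0$ in that graph. At most half of $U_0$ is discarded.

\begin{theorem}[Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS}]\label{thm:csss}
For every graph $H$ there is $\eps_0>0$ with the following property. Every graph $G$ with $|G|\ge2$ and no induced subdivision of $H$ has either a vertex of degree at least $\eps_0|G|$, or two anticomplete sets of vertices, each of size at least $\eps_0|G|$.
\end{theorem}

\begin{lemma}\label{lem:split}
Let $H$ be a graph on $h\ge2$ vertices, let $r=h-1-\max\{\delta(H),1\}$, and let $f$ be a positive integer. There are $\rho,C_1>0$, depending only on $H$ and $f$, such that the following holds. Let $G$ be a $K_{s,s}$-subgraph-free graph with no induced subdivision of $H$. Then every set $U\subseteq V(G)$ with $|U|\ge C_1sq^r$ contains $f$ pairwise anticomplete sets, each of size at least $\rho|U|$.
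\end{lemma}

\begin{proof}
Take $\eps_0$ from Theorem \ref{thm:csss}, and take $\sigma$ from Theorem \ref{thm:rodl} with $\eps=\min\{\eps_0/2,\,1/(4h^2)\}$. We may assume that $\eps_0,\sigma\le1$. Put $\rho_0=\eps_0\sigma$ and $C_0=32h^2/\sigma$.

Consider any $Z\subseteq V(G)$ with $|Z|\ge C_0sq^r$. By Theorem \ref{thm:rodl} there is $Z'\subseteq Z$ with $|Z'|\ge\sigma|Z|\ge32h^2sq^r$ such that $G[Z']$ or $\overline G[Z']$ has maximum degree at most $\eps|Z'|$. In the second case Theorem \ref{thm:embedding} gives an induced copy of $H$, which is impossible. So $G[Z']$ has maximum degree less than $\eps_0|Z'|$. By Theorem \ref{thm:csss}, $Z$ contains two anticomplete sets of size at least $\rho_0|Z|$.

Let $\rho=\rho_0^{f}$ and $C_1=C_0/\rho$. Starting from $Z=U$, apply the previous paragraph $f$ times, each time setting one of the two sets aside and continuing inside the other. All the sets that arise have size at least $\rho|U|\ge C_0sq^r$, so every step is legitimate. The $f$ sets that we set aside are as required.
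\end{proof}

Suppose that we wish to embed a bipartite graph with sides $X$ and $Y$, and that each vertex has its own host set. If host sets on the same side are anticomplete, then the non-edges within $X$ and within $Y$ cost nothing. Once $X$ is embedded, the vertices of $Y$ can be embedded independently of one another. This is why the exponent in the next lemma does not depend on $|Y|$.

For $\eta,c\in(0,1)$, call a pair $(A,B)$ of disjoint vertex sets \emph{$(\eta,c)$-dense} if $e(A',B')\ge c|A'||B'|$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\eta|A|$ and $|B'|\ge\eta|B|$.

\begin{lemma}\label{lem:bipartite}
Let $r\ge0$ be an integer. Let $F$ be a bipartite graph on $f$ vertices with sides $X$ and $Y$, in which every vertex of $Y$ has at most $r+1$ non-neighbours in $X$. Let $c\in(0,1)$ and $\eta=c^f/(2f^2)$. Let $G$ be a $K_{s,s}$-subgraph-free graph, and let $(V_u)_{u\in V(F)}$ be disjoint sets of vertices of $G$ such that
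\begin{enumerate}[(i)]
\item $|V_u|\ge 2sq^r/\eta$ for every $u\in V(F)$;
\item $V_u$ and $V_{u'}$ are anticomplete whenever $u\ne u'$ lie on the same side of $F$; and
\item $(V_x,V_y)$ is $(\eta,c)$-dense for all $x\in X$ and $y\in Y$.
\end{enumerate}
Then $G$ contains $F$ as an induced subgraph.
\end{lemma}

\begin{proof}
Choose $v_x\in V_x$ uniformly at random, independently for all $x\in X$. Fix $y\in Y$. We expose the vertices $v_x$ one at a time, beginning with those for which $xy\in E(F)$, and we maintain a set $W\subseteq V_y$. Initially $W=V_y$. We stop if a step fails, in the sense defined below.

If $xy\in E(F)$, we replace $W$ by $W\cap N(v_x)$, and the step \emph{fails} if $|W\cap N(v_x)|<c|W|$. Before such a step we have $|W|\ge c^f|V_y|\ge\eta|V_y|$. By (iii), fewer than $\eta|V_x|$ vertices of $V_x$ have fewer than $c|W|$ neighbours in $W$. So the step fails with conditional probability at most $\eta$.

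If $xy\notin E(F)$, we replace $W$ by $W\setminus N(v_x)$, and the step \emph{fails} if $v_x\in\Bad(W)$. By Lemma \ref{lem:bad} and (i), this has conditional probability at most $2s/|V_x|\le\eta$.

Suppose that no step fails. After the steps of the first kind we have $|W|\ge\eta|V_y|\ge sq^r$. The remaining vertices form a good sequence for this set, of length at most $r+1$. By Lemma \ref{lem:good}, the final set is non-empty. Any vertex $v_y$ in it is adjacent to $v_x$ precisely when $xy\in E(F)$.

The probability that some step fails for some $y\in Y$ is at most $|X||Y|\eta<1$. We may therefore choose the vertices $v_x$ so that $v_y$ exists for every $y\in Y$. By (ii), the vertices $(v_u)_{u\in V(F)}$ induce a copy of $F$.
\end{proof}

\section{Induced subdivisions}\label{sec:main}

We can now prove Theorem \ref{thm:main}. It remains to locate a large dense pair, and for this we quote three results. The first is the case $s=2$ of the theorem of K\"uhn and Osthus.

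\begin{theorem}[K\"uhn and Osthus \cite{KO}]\label{thm:ko}
For every graph $H$ there is a positive integer $k$ such that every $C_4$-subgraph-free graph of average degree at least $k$ contains an induced subdivision of $H$.
\end{theorem}

The second is the dichotomy mentioned in the introduction.

\begin{theorem}[Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST2}]\label{thm:dichotomy}
For every positive integer $k$ there is $c\in(0,1)$ such that the following holds for every integer $d\ge2$. Every graph of average degree at least $d$ has either a $C_4$-subgraph-free induced subgraph of average degree at least $k$, or a subgraph with $d$ vertices and at least $cd^2$ edges.
\end{theorem}

The third is a standard consequence of Szemer\'edi's regularity lemma \cite{Sz}. To obtain it, take a $\min\{\eta,c/10\}$-regular partition with sufficiently many parts, and in it a regular pair of density at least $c$.

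\begin{lemma}\label{lem:regular}
For all $c,\eta\in(0,1)$ there are $\beta>0$ and $n_0$ such that every graph with $n\ge n_0$ vertices and at least $cn^2$ edges has an $(\eta,c/2)$-dense pair $(A,B)$ with $|A|,|B|\ge\beta n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\delta$, $\alpha$ and $\tau$ for $\delta(H)$, $\alpha(H)$ and $\tau(H)$, and put $r=\mu-1$. The definition of $\mu$ gives
\begin{equation}\label{eq:r}
r\ge h-1-\max\{\delta,1\}\ge0 .
\end{equation}

Let $I$ be a maximum independent set of $H$, and let $X=V(H)\setminus I$, so that $|X|=\tau$. Form $F$ from $H$ by subdividing once each edge with both ends in $X$. Then $F$ is a bipartite subdivision of $H$, with sides $X$ and $Y=V(F)\setminus X$. We claim that every $y\in Y$ has at most $\mu=r+1$ non-neighbours in $X$. If $\delta\le1$, this holds because $\mu=h-1\ge\tau$. If $\delta\ge2$, then $y$ has at least two neighbours in $X$, and $\mu\ge h-\alpha-2=\tau-2$.

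We next fix constants, all depending only on $H$. Let $f=|F|$. Take $k$ from Theorem \ref{thm:ko}, and then $c$ from Theorem \ref{thm:dichotomy}. Put $\eta=(c/2)^f/(2f^2)$. Take $\rho\le1$ and $C_1$ from Lemma \ref{lem:split}. Take $\beta$ and $n_0$ from Lemma \ref{lem:regular}, applied with $c$ and $\eta\rho$. Finally, let
\[
C=\max\left\{n_0,\ \frac{C_1}{\beta},\ \frac{2}{\beta\rho\eta},\ 1\right\}.
\]

Let $G$ be a $K_{s,s}$-subgraph-free graph with no induced subdivision of $H$. Suppose, for a contradiction, that $d(G)\ge d$, where $d=\lceil Csq^r\rceil$. By Theorem \ref{thm:ko}, the first outcome of Theorem \ref{thm:dichotomy} does not occur. So some $d$ vertices of $G$ span at least $cd^2$ edges. Applying Lemma \ref{lem:regular} to the subgraph that they induce, we find an $(\eta\rho,c/2)$-dense pair $(A,B)$ in $G$ with
\[
|A|,|B|\ge\beta d\ge C_1sq^r .
\]

By \eqref{eq:r}, Lemma \ref{lem:split} applies to both $A$ and $B$. It gives pairwise anticomplete sets $V_x\subseteq A$ $(x\in X)$ of size at least $\rho|A|$, and pairwise anticomplete sets $V_y\subseteq B$ $(y\in Y)$ of size at least $\rho|B|$. Every pair $(V_x,V_y)$ is then $(\eta,c/2)$-dense, and all these sets have size at least $\rho\beta d\ge2sq^r/\eta$. By Lemma \ref{lem:bipartite}, applied with $c/2$ in place of $c$, the graph $G$ contains an induced copy of $F$. This is a contradiction.

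Hence
\[
d(G)<\lceil Csq^{\mu-1}\rceil\le 2C\cdot16^{\mu-1}\frac{s^\mu}{(\log s)^{\mu-1}}.
\]
The last sentence of the theorem follows because $\mu\le h-1$ always, and $\mu=\tau-2$ when $\delta\ge\alpha+2$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorems \ref{thm:clique} and \ref{thm:general}, and then Proposition \ref{prop:pseudo}.

The lower bounds in \cite{GH,HMST1} come from deleting a few random edges of a complete graph. We use this construction, and also the one that starts from a complete \emph{bipartite} graph. The point of the latter is that it forces many edges of $H$ to be subdivided.

\begin{lemma}\label{lem:random}
Let $\gamma>0$, let $L$ be a positive integer, and put $\eps=\gamma/L$. Let $s$ be sufficiently large, let $N=\lceil2s^{\gamma+\eps}\rceil$, and let $J$ be either $K_{2N}$ or $K_{N,N}$. Then $J$ has a $K_{s,s}$-subgraph-free subgraph $G$ with $d(G)\ge s^{\gamma+\eps}$ such that
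\[
e_J(S)-e_G(S)<\gamma|S|\qquad\text{for all }S\subseteq V(G)\text{ with }1\le|S|\le L .
\]
\end{lemma}

\begin{proof}
Delete each edge of $J$ independently with probability $p=(\log s)^2/s$. The expected number of surviving copies of $K_{s,s}$ is at most $(2N)^{2s}e^{-ps^2}=o(1)$. For $1\le v\le L$, the expected number of $v$-element sets that span at least $\gamma v$ deleted edges is
\[
O(N^vp^{\gamma v})=N\cdot s^{\eps(v-1)-\gamma+o(1)}\le N\cdot s^{-\eps+o(1)}=o(N).
\]
By Markov's inequality, there is an outcome with no $K_{s,s}$, with $o(N^2)$ deleted edges, and with $o(N)$ such sets in total. Remove one vertex from each of these sets. The remaining graph has at most $2N$ vertices and at least $(1-o(1))N^2$ edges, so it is as required.
\end{proof}

For $P\ge2$ and $Q>0$, define
\[
g(P,Q)=\frac{(P-2)Q}{P+Q}=P-2-\frac{P(P-2)}{P+Q}.
\]
This function is non-decreasing in each variable, and
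\begin{equation}\label{eq:g}
g(P,Q)\ge P-2-P^2/Q .
\end{equation}
Call a partition $V(H)=X\sqcup Y$ \emph{ordered} if $e_H(X)\ge e_H(Y)$; we allow $Y$ to be empty. For such a partition, put
\[
P=|X|+e_H(Y)\qquad\text{and}\qquad Q=e_H(X).
\]
Adding to $X$ one end of each edge inside $Y$ gives a vertex cover of $H$, so $P\ge\tau(H)$. If $H$ is not bipartite, then $\tau(H)\ge2$ and $Q>0$.

\begin{lemma}\label{lem:lower}
Let $H$ be a graph on $h$ vertices.
\begin{enumerate}[(a)]
\item For every non-empty $S\subseteq V(H)$ we have $\kappa(H)\ge e_{\overline H}(S)/|S|$.
\item Let $\gamma>0$. If $H$ is not bipartite and $g(P,Q)\ge\gamma$ for every ordered partition of $V(H)$, then $\kappa(H)>\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may assume that $\gamma=e_{\overline H}(S)/|S|$ is positive. Apply Lemma \ref{lem:random} with $J=K_{2N}$ and $L=h$. Non-adjacent vertices of $H$ remain non-adjacent in every subdivision. So in an induced subdivision of $H$ in $G$, the vertices corresponding to $S$ would span at least $\gamma|S|$ edges of $J$ that are missing from $G$. Hence $G$ has no induced subdivision of $H$.

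For (b), apply Lemma \ref{lem:random} with $J=K_{N,N}$ and $L=h^2$. Suppose that $G$ contains an induced subdivision $F$ of $H$, and regard $V(H)$ as a subset of $V(F)$. Label the sides $A,B$ of $J$ so that $X=V(H)\cap A$ and $Y=V(H)\cap B$ form an ordered partition.

Each edge of $H[X]$ corresponds to a path of $F$ with an internal vertex in $B$. Picking one such vertex for each edge gives a set $B'\subseteq B$ of size $Q$. In the same way each edge of $H[Y]$ gives an internal vertex in $A$, and together with $X$ these form a set $A'\subseteq A$ of size $P$. The vertices of $B'$ have degree two in $F$, and $F$ is induced in $G$. So at least
\[
(P-2)Q\ge\gamma(P+Q)
\]
edges of $J$ between $A'$ and $B'$ are missing from $G$. Since $P+Q\le h+\binom h2\le L$, this contradicts the choice of $G$. Therefore $D(H,s)\ge s^{\gamma+\gamma/L}$ for all large $s$.
\end{proof}

The two theorems now follow by estimating $g(P,Q)$.

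\begin{proof}[Proof of Theorem \ref{thm:clique}]
We have $\mu(K_h)=h-3$, so Theorem \ref{thm:main} gives $D(K_h,s)=O_h(s^{h-3})$.

For the lower bound, consider an ordered partition with $|X|=x$ and $|Y|=y$. Then $x+y=h$, $x\ge y$, $P=x+\binom y2$ and $Q=\binom x2$. By Lemma \ref{lem:lower}(b), it is enough to show that the quantity
\begin{align*}
\Phi&=4\bigl[(P-2)Q-(h-5)(P+Q)\bigr]\\
&=4(P-h+3)(Q-h+5)-4(h-3)(h-5)\\
&=(y^2-3y+6)(x^2-3x+10-2y)-4(x+y-3)(x+y-5)
\end{align*}
is non-negative. For $y\le5$ its values are as follows.
\[
\begin{array}{c|cccccc}
y&0&1&2&3&4&5\\ \hline
\Phi&2x^2+14x&12x&4x+12&2(x^2-5x+12)&6(x-1)(x-4)&4x(3x-14)
\end{array}
\]
Each of them is non-negative for $x\ge y$. If $x\ge y\ge6$, then
\[
\Phi\ge24(x^2-5x+10)-4(2x-4)^2=8(x^2-7x+22)>0 .
\]
Hence $\kappa(K_h)>h-5$. In particular, no polynomial of degree at most $h-5$ bounds $D(K_h,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
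For (a), let $H$ be a uniformly random graph on $[h]$, and write $\tau=\tau(H)$. By Chernoff's inequality and the union bound, with probability tending to $1$ we have $\alpha(H)\le3\log h$, $\delta(H)\ge h/3$, and $e_H(S)=|S|^2/4+o(h^2)$ uniformly over all $S\subseteq[h]$. Assume that these properties hold and that $h$ is large. Then $H$ is not bipartite, $\tau>7$, and Theorem \ref{thm:main} gives $\kappa(H)\le\tau-2$.

Consider an ordered partition. If $e_H(Y)\ge2h$, then $P,Q\ge2h$, and so $g(P,Q)\ge g(2h,2h)=h-1$. Otherwise $|Y|=o(h)$, and so $Q\ge(1/4-o(1))h^2$. In this case \eqref{eq:g} gives
\[
g(P,Q)\ge g(\tau,Q)\ge\tau-2-h^2/Q\ge\tau-6-o(1).
\]
So Lemma \ref{lem:lower}(b) applies with $\gamma=\tau-7$.

For (b), the upper bound is contained in Theorem \ref{thm:main}. Suppose first that some partition $V(H)=X\sqcup Y$ has $e_H(X)+e_H(Y)\le h^{3/2}$. Then
\[
e(\overline H)\ge\binom{|X|}2+\binom{|Y|}2-h^{3/2}\ge\frac{h^2}4-\frac h2-h^{3/2},
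\]
and Lemma \ref{lem:lower}(a) gives $\kappa(H)\ge h/4-\sqrt h-1/2$.

Otherwise $H$ is not bipartite, and every ordered partition has $Q\ge h^{3/2}/2$. By \eqref{eq:g} and Lemma \ref{lem:lower}(b), we get $\kappa(H)\ge\tau(H)-2-2\sqrt h$; this bound is trivial if its right-hand side is not positive. Lemma \ref{lem:lower}(a), applied to a maximum independent set, also gives $\kappa(H)\ge(\alpha(H)-1)/2$. One of $\tau(H)$ and $\alpha(H)$ is at least $h/2$, and the result follows.
\end{proof}

Finally, we prove Proposition \ref{prop:pseudo}. We follow the method of Alon and R\"odl \cite{AR} and of Mubayi and Verstra\"ete \cite{MV}, who sample the vertices of a pseudorandom graph in order to destroy its large independent sets. Here we have to destroy anticomplete pairs instead.

\begin{proof}[Proof of Proposition \ref{prop:pseudo}]
By Theorem \ref{thm:main}, only the lower bound is needed. Let $\Gamma$ be one of the given graphs, with $n$ large, and put $z=n/d$. Then $n=\Theta(z^{2h-3})$ and $\lambda z=O(\sqrt{nz})=O(z^{h-1})$. Fix an integer $M=\Theta(z^{h-1})$ with $M\ge2\lambda z$.

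For $T\subseteq V(\Gamma)$, let $R_T$ be the set of vertices with no neighbour in $T$. If $|R_T|\le M$, put $Z_T=R_T$. Otherwise let $Z_T$ be the set of vertices with fewer than $|R_T|/(2z)$ neighbours in $R_T$. In the second case the expander mixing lemma gives
\[
\frac{|Z_T||R_T|}{2z}\le\lambda\sqrt{|Z_T||R_T|},
\]
so $|Z_T||R_T|\le M^2$. Thus $|Z_T|\le M$ in both cases.

Let $\ell=\lceil2z\ln n\rceil$. We claim that if $X$ and $Y$ are anticomplete in $\Gamma$, then one of them lies in some $Z_T$ with $|T|\le\ell$. Start with $T=\emptyset$. As long as $|R_T|>M$ and $X\not\subseteq Z_T$, add a vertex of $X\setminus Z_T$ to $T$. Each step multiplies $|R_T|$ by at most $1-1/(2z)$, so there are at most $\ell$ steps. Since $T\subseteq X$, we always have $Y\subseteq R_T$. When the process stops, either $Y\subseteq R_T=Z_T$ or $X\subseteq Z_T$, as claimed.

Let $s=\lceil(\ell+1)\log(n+1)\rceil=\Theta(z\log^2z)$ and $p=s/(2eM)$. As $h\ge3$, we have $p<1$. Form $U\subseteq V(\Gamma)$ by keeping each vertex independently with probability $p$. For each $T$,
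\[
\mathbb P\bigl[|Z_T\cap U|\ge s\bigr]\le\binom Ms p^s\le2^{-s}\le(n+1)^{-\ell-1}.
\]
There are at most $(n+1)^\ell$ sets $T$ with $|T|\le\ell$. So, by the union bound and Chernoff's inequality, we can choose $U$ to meet each corresponding set $Z_T$ in fewer than $s$ vertices and to satisfy
\[
|U|\ge pn/2=\Omega(sz^{h-2})=\Omega\bigl(s^{h-1}/(\log s)^{2h-4}\bigr).
\]

Let $G=\overline\Gamma[U]$. By the claim, $G$ is $K_{s,s}$-subgraph-free. Also $\alpha(G)<h$, so $G$ has no induced subdivision of the edgeless graph $H$, and Tur\'an's theorem gives $d(G)\ge|U|/(h-1)-1$. This holds for arbitrarily large $s$, and so $\kappa(H)\ge h-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, \emph{Explicit Ramsey graphs and orthonormal labelings}, Electron. J. Combin. \textbf{1} (1994), R12.

\bibitem{AR}
N.~Alon and V.~R\"odl, \emph{Sharp bounds for some multicolor Ramsey numbers}, Combinatorica \textbf{25} (2005), 125--141.

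\bibitem{BBPRTW}
M.~Bonamy, N.~Bousquet, M.~Pilipczuk, P.~Rz\k{a}\.zewski, S.~Thomass\'e and B.~Walczak, \emph{Degeneracy of $P_t$-free and $C_{\ge t}$-free graphs with no large complete bipartite subgraphs}, J. Combin. Theory Ser. B \textbf{152} (2022), 353--378.

\bibitem{BBCD}
R.~Bourneuf, M.~Buci\'c, L.~Cook and J.~Davies, \emph{On polynomial degree-boundedness}, Advances in Combinatorics 2024:5.

\bibitem{CSSS}
M.~Chudnovsky, A.~Scott, P.~Seymour and S.~Spirkl, \emph{Pure pairs. II. All subdivisions of a graph}, Combinatorica \textbf{41} (2021), 379--405; arXiv:1804.01060.

\bibitem{DGHMS}
X.~Du, A.~Gir\~ao, Z.~Hunter, R.~McCarty and A.~Scott, \emph{Induced $C_4$-free subgraphs with large average degree}, arXiv:2307.08361.

\bibitem{GH}
A.~Gir\~ao and Z.~Hunter, \emph{Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree}, Int. Math. Res. Not. \textbf{2025} (2025), no.~4, rnaf025.

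\bibitem{HIV}
J.~Han, F.~Ihringer and H.~Van Maldeghem, \emph{Optimally pseudorandom $K_4$-free graphs}, arXiv:2609.32461.

\bibitem{HMMS}
Z.~Hunter, A.~Milojevi\'c, P.~Morawski and B.~Sudakov, \emph{Nearly tight bounds for induced subdivisions}, arXiv:2607.06444.

\bibitem{HMST1}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon, \emph{K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families}, arXiv:2401.10853.

\bibitem{HMST2}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon, \emph{$C_4$-free subgraphs of high degree with geometric applications}, arXiv:2506.23942.

\bibitem{KO}
D.~K\"uhn and D.~Osthus, \emph{Induced subdivisions in $K_{s,s}$-free graphs of large average degree}, Combinatorica \textbf{24} (2004), 287--304.

\bibitem{Morris}
R.~Morris, \emph{Some recent results in Ramsey theory}, arXiv:2601.05221.

\bibitem{MV}
D.~Mubayi and J.~Verstra\"ete, \emph{A note on pseudorandom Ramsey graphs}, J. Eur. Math. Soc. \textbf{26} (2024), 153--161.

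\bibitem{Rodl}
V.~R\"odl, \emph{On universality of graphs with uniformly distributed edges}, Discrete Math. \textbf{59} (1986), 125--134.

\bibitem{Rosenfeld}
M.~Rosenfeld, \emph{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. \textbf{27} (2020), P3.43.

\bibitem{Sz}
E.~Szemer\'edi, \emph{Regular partitions of graphs}, in Probl\`emes combinatoires et th\'eorie des graphes, Colloq. Internat. CNRS \textbf{260}, CNRS, Paris, 1978, 399--401.

\end{thebibliography}

\end{document}
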